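# Falk's theorem on line-closed matroids by one substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falk proved that the nbb monomials of a matroid are linearly independent in the quadratic closure of its Orlik–Solomon algebra. He deduced that a matroid with quadratic Orlik–Solomon algebra is line-closed. We prove the first statement by a single substitution of variables. The second follows by applying the first to one monomial, that of a circuit. The proof uses no induction, lattice grading, annihilators or broken-circuit theory. It works over every commutative ring and for the degree $r$ closure for every $r$.

## 1. The theorem

Let $G$ be a simple matroid on $[n]=\{1<\dots<n\}$ with closure operator $\operatorname{cl}$. Let $K$ be a commutative ring with $1\neq0$, and let $E$ be the exterior algebra over $K$ on $e_1,\dots,e_n$. For $T=\{t_1<\dots<t_q\}$ put
$$
e_T=e_{t_1}\cdots e_{t_q},\qquad 
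\partial e_T=\sum_{j=1}^q(-1)^{j-1}e_{T\setminus\{t_j\}}.
$$
The monomials $e_T$ form a basis of $E$. The *Orlik–Solomon algebra* of $G$ is $E/I$, where $I$ is generated by the $\partial e_D$ with $D$ dependent.

Fix $r\ge1$, and let $J_r$ be the ideal generated by the elements of $I$ of degree at most $r$. Since $\partial e_D$ is homogeneous of degree $|D|-1$,
$$
J_r=\bigl(\partial e_D : D\text{ dependent},\ |D|\le r+1\bigr).
$$
The algebra $E/J_2$ is the *quadratic closure* of $E/I$, and $E/I$ is *quadratic* if $I=J_2$.

A set $X\subseteq[n]$ is *$r$-closed* if $\operatorname{cl}(Y)\subseteq X$ whenever $Y\subseteq X$ and $|Y|\le r$. Intersections of $r$-closed sets are $r$-closed, so each set $T$ lies in a smallest one, denoted $\langle T\rangle$. Every flat, including $\emptyset$, is $r$-closed. The matroid $G$ is *$r$-closed* if every $r$-closed set is a flat. For $r=2$ one says *line-closed*.

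A set $S=\{s_1<\dots<s_p\}$ is *nbb* (for the given $r$) if
$$
s_k=\min\langle s_k,\dots,s_p\rangle\qquad(1\le k\le p).
$$

**Theorem (Falk [F]).**

**(A)** *The monomials $e_S$ with $S$ nbb are linearly independent in $E/J_r$.*

**(B)** *If $I=J_r$, then $G$ is $r$-closed. In particular, if the Orlik–Solomon algebra is quadratic, then $G$ is line-closed.*

These are Theorem 2.16 and Corollary 2.17 of [F] for $r=2$, and Theorem 2.25 and Corollary 2.26 in general. Numbers in [F] and [DY] refer to the arXiv versions.

## 2. Earlier proofs, and what is new

**Falk's proof** is the only earlier proof of (A) that I know. It decomposes $E/J_r$ as a direct sum over the lattice of $r$-closed sets, and uses the derivation that $\partial$ induces on this quotient. It then inducts on degree, applying the decomposition twice and the derivation once at each step.

To deduce (B), Falk uses the no-broken-circuit (nbc) basis theorem for $E/I$ and the description of nbc sets by closures [B]. An exchange argument on a lexicographically first basis gives an order with more nbb sets than nbc sets. A comparison of dimensions finishes the proof.

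**Denham and Yuzvinsky** [DY, Theorems 4.3 and 4.4] gave a second proof of (B) for $r=2$, through a stronger necessary condition called 3-independence. They attach elements $z(\pi)$ of the annihilator of $J_2$ to certain partitions $\pi$, and compute $z(\pi)\,\partial e_D$ by an identity for merging blocks. They then build a partition with $\operatorname{rk}G+1$ blocks from two chains and check it by cases. They do not prove (A).

**This paper** replaces these arguments by two direct statements. Call $\sum_{t\in T}t$ the *weight* of $e_T$.

**Proposition 1.** *Let $0\neq f\in E$, and let $e_S$ have largest weight among the monomials occurring in $f$, ties allowed. If $S$ is nbb, then $f\notin J_r$.*

**Proposition 2.** *If $G$ is not $r$-closed, then after renumbering the points some circuit $C=\{1,\dots,q\}$ is nbb.*

Proposition 1 sharpens (A), because the other monomials of $f$ may be arbitrary. Proposition 2 makes (B) a one-monomial case of (A), so that no basis or dimension of $E/I$ is needed.

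**Credit.** Testing monomials against flags of flats is classical for the full algebra $E/I$; see [SV], [S] and [CF]. The closest antecedent of our argument is [DY, Lemmas 2.1, 3.1, 3.2 and Corollary 3.5]. There a chain is cut into layers, and $\partial e_D$ is annihilated because two points of $D$ share a layer. For flags of flats, leading monomials are also read off from the minima of the layers. The layer argument for flats appears again in [DU, §2.2].

Our contribution to (A) is to see that this idea needs neither a rank function nor duality. Written as a substitution, it applies to the operator $\langle\,\cdot\,\rangle$, for which the exchange axiom can fail.

## 3. The proof

### Proof of Proposition 1

Write $S=\{s_1<\dots<s_p\}$ and $X_k=\langle s_k,\dots,s_p\rangle$ for $1\le k\le p$. The chain
$$
[n]=X_0\supseteq X_1\supseteq\dots\supseteq X_p\supseteq X_{p+1}=\emptyset
$$
cuts $[n]$ into *layers* $X_k\setminus X_{k+1}$. Let $\varphi:E\to E$ be the algebra homomorphism given by
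$$
\varphi(e_i)=
\begin{cases}
e_{s_k}&\text{if } i\in X_k\setminus X_{k+1},\ 1\le k\le p,\\
0&\text{if } i\notin X_1.
\end{cases}
$$

*Step 1: $\varphi(J_r)=0$.* Let $D$ be dependent with $|D|\le r+1$, and let $C\subseteq D$ be a circuit. Take the largest $k$ with $C\subseteq X_k$, and pick $a\in C\setminus X_{k+1}$. There is a second point $b\in C\setminus X_{k+1}$. Otherwise $r$-closedness would give $a\in\operatorname{cl}(C\setminus\{a\})\subseteq X_{k+1}$.

Thus $a$ and $b$ share a layer, and $\varphi(e_a)=\varphi(e_b)$. With $U=D\setminus\{a,b\}$, the definition of $\partial$ gives
$$
\pm\,\partial e_D=(e_b-e_a)\,e_U+e_ae_b\,\partial e_U, \tag{1}
$$
and $\varphi$ kills both terms.

*Step 2: $\varphi(f)\ne0$.* Since $S$ is nbb, $s_k=\min X_k$ for $1\le k\le p$. This has two consequences. First, $s_k\notin X_{k+1}$, so $\varphi$ fixes $e_S$. Second, $\varphi$ never raises an index, so each monomial is killed, fixed, or sent to $\pm$ a monomial of smaller weight.

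As $e_S$ has largest weight in $f$, no other monomial of $f$ is sent to $\pm e_S$. So $e_S$ has the same nonzero coefficient in $\varphi(f)$ as in $f$. By Step 1, $f\notin J_r$. ∎

### Proof of Proposition 2

Let $X$ be $r$-closed but not a flat. Pick $c\in\operatorname{cl}(X)\setminus X$ and a circuit $C$ with $c\in C\subseteq X\cup\{c\}$. Number the points so that $c=1$ and $C=\{1,\dots,q\}$.

The nbb condition for $k=1$ is trivial. For $2\le k\le q$ we have
$$
\langle k,\dots,q\rangle\subseteq X\cap\operatorname{cl}\{k,\dots,q\}.
$$
The set $X$ omits $1$. The set $\operatorname{cl}\{k,\dots,q\}$ omits $2,\dots,k-1$, because $\{2,\dots,q\}$ is independent. Hence $\min\langle k,\dots,q\rangle=k$. ∎

### Proof of the Theorem

(A) Proposition 1 applies to every nonzero linear combination of nbb monomials.

(B) The ideals $I$ and $J_r$ do not depend on the order of the points. If $G$ is not $r$-closed, take $C$ from Proposition 2. Then $e_C=e_1\,\partial e_C\in I$, while $e_C\notin J_r$ by (A). ∎

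**Example.** Let $r=2$, and let $G$ be the rank-three matroid on $[6]$ with nontrivial lines $123$, $345$ and $156$. The set $246$ is line-closed but not a flat, and the circuit $1246$ is nbb. Its substitution sends $e_3$ and $e_5$ to $e_1$ and fixes the other generators. This kills $\partial e_{123}$, $\partial e_{345}$ and $\partial e_{156}$, but fixes $e_{1246}\in I$. So $I\ne J_2$.

## 4. Two complements

The proof of the Theorem is complete. We now show that it also covers Falk's variant for partial orders and the stronger necessary condition of Denham and Yuzvinsky.

### Partial orders

Let $\preceq$ be a partial order on $[n]$ in which every nonempty $r$-closed set has a least element. Following Blass and Sagan [BS], a nonempty set $T$ is *bounded below* if some $a\in\langle T\rangle$ satisfies $a\prec t$ for all $t\in T$. A set is *NBB* if none of its nonempty subsets is bounded below. Falk [F, Theorem 2.30] states, for $r=2$, that the NBB monomials are linearly independent in $E/J_r$.

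This follows from (A) for every $r$. Number the points by a linear extension of $\preceq$. Let $S=\{s_1<\dots<s_p\}$ be NBB, and put $T=\{s_k,\dots,s_p\}$. The $\preceq$-least element of $\langle T\rangle$ is $\min\langle T\rangle$. It lies in $T$, since $T$ is not bounded below, and so it equals $s_k$. Thus $S$ is nbb.

### Partitions

Following [DY], call a partition of $[n]$ *$(r+1)$-independent* if every dependent set of size at most $r+1$ has two points in one block. Call $S$ *admissible* if it consists of the minima of some of the blocks of such a partition. The partition may depend on $S$. The nonempty layers in Section 3 show that every nbb set is admissible.

**Proposition 3.** *Proposition 1, and hence (A), holds with "admissible" in place of "nbb".*

*Proof.* Take a partition witnessing that $S$ is admissible, and put $\varphi(e_i)=e_{\min B}$ for $i$ in the block $B$. By (1), $\varphi(J_r)=0$. The map $\varphi$ fixes $e_S$ and never raises an index, so $\varphi(f)\neq0$ as in Step 2. ∎

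Now suppose that a dependent set $D$ meets each block of an $(r+1)$-independent partition at most once. Number the points of $D$ first. Then $D$ is admissible, so $e_D=e_1\,\partial e_D\in I\setminus J_r$. Hence, if $I=J_r$, no such $D$ exists. For $r=2$ this is [DY, Theorem 4.3]. So Proposition 3 contains both that theorem and Falk's.

There can be more admissible sets than nbb sets. Take $r=2$ and Yuzvinsky's rank-three matroid on $[8]$ with nontrivial lines $123$, $148$, $257$, $3678$ and $456$ ([F, Example 2.18], [DY, Example 4.5]). As in [DY], the partition $138\,|\,2\,|\,4\,|\,567$ is 3-independent, so $\{1,2,4,5\}$ is admissible. It is not nbb, since $\langle2,4,5\rangle$ contains $6$ and $7$, hence $3$, and hence $1$.

## References

[B] A. Björner, *The homology and shellability of matroids and geometric lattices*, in Matroid Applications (N. White, ed.), Cambridge University Press, 1992, 226–283.

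[BS] A. Blass and B. Sagan, *Möbius functions of lattices*, Adv. Math. 127 (1997), 94–123.

[CF] R. Cordovil and D. Forge, *Diagonal bases in Orlik–Solomon type algebras*, arXiv:math/0201174.

[DU] G. Denham and P. Udanshive, *Resonance varieties of Schubert arrangements*, arXiv:2611.01246.

[DY] G. Denham and S. Yuzvinsky, *Annihilators of Orlik–Solomon relations*, Adv. in Appl. Math. 28 (2002), 231–249. Preprint version: *Annihilators of ideals of exterior algebras*, arXiv:math/0010168.

[F] M. Falk, *Line-closed matroids, quadratic algebras, and formal arrangements*, Adv. in Appl. Math. 28 (2002), 250–271; arXiv:math/0010167.

[S] A. Szenes, *Iterated residues and multiple Bernoulli polynomials*, Internat. Math. Res. Notices 1998, no. 18, 937–956.

[SV] V. Schechtman and A. Varchenko, *Arrangements of hyperplanes and Lie algebra homology*, Invent. Math. 106 (1991), 139–194.
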